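\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\intinf}{\int_{-\infty}^\infty}
\newcommand{\ii}{{\mathrm{i}}}
\newcommand{\dd}{\,{\mathrm{d}}}
\newcommand{\wh}{\widehat}
\newcommand{\ave}[1]{\left\langle#1\right\rangle_{T,H}}

\begin{document}
\title[Linear statistics in almost all short intervals]{Linear statistics of zeta zeros\\ in almost all short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
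We study a smooth count of the scaled zeros of the Riemann zeta function in an interval of length $T^a$ at height $T$. Hughes and Rudnick found that its first $m$ moments are Gaussian for test functions with Fourier support in $(-2a/m,2a/m)$. We show unconditionally that for almost all $T$ the constant $2a$ can be replaced by $1+a$ when $0\le a<1$, and by a constant tending to $(4+2a)/3$ as $m\to\infty$ when $1/2<a<1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the fluctuations of the zeros of the Riemann zeta function in short intervals. We write the nontrivial zeros, with multiplicity, as $1/2+\ii\gamma_j$. The $\gamma_j$ are not assumed to be real.

Selberg \cite{Sel} proved that the remainder in the counting function of the zeros is asymptotically Gaussian. Smooth counts over a growing number of mean spacings are Gaussian too, by work of Bourgade and Kuan \cite{BK}, Rodgers \cite{Rod}, Maples and Rodgers \cite{MR} and Fan \cite{Fan}. On the scale of the mean spacing itself one expects only finitely many Gaussian moments, and the question is how many.

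Let $f$ be real and even, and suppose that $\wh f(u)=\intinf f(x)e(-xu)\dd x$ lies in $C_c^\infty(\R)$, where $e(x)=e^{2\pi\ii x}$. Let $w\ge0$ have integral $1$, with $\wh w\in C_c^\infty(\R)$. Following Hughes and Rudnick \cite{HR}, put
$$
N_f(\tau)=\sum_j f\Big(\frac{\log T}{2\pi}(\gamma_j-\tau)\Big),\qquad
\ave{W}=\intinf W(\tau)\,w\Big(\frac{\tau-T}H\Big)\frac{\dd\tau}H .
$$
They proved that if $H=T^a$, $0<a\le1$, and $\supp\wh f\subseteq(-2a/m,2a/m)$, then the first $m$ moments of $N_f$ tend to those of a Gaussian with mean $\wh f(0)$ and variance
$$
\sigma_f^2=\intinf\min(|u|,1)\wh f(u)^2\dd u .
$$
For the eigenvalues of a random unitary matrix the corresponding range is $[-2/m,2/m]$ \cite{HR2}, and they conjectured this range for the zeros as well.

For $a=1$ the restriction in \cite{HR} is that of Montgomery \cite{Mon} and of Rudnick and Sarnak \cite{RS}; see \cite{BGST} for an unconditional form of Montgomery's theorem. For $a<1$ it is the range in which the average $\ave{\cdot}$ annihilates every off-diagonal term. The same barrier appears in Wang's recent pair correlation theorem for $[T,T+T^a]$, which requires support in $(-a,a)$ \cite{Wang}. We know of no earlier result that passes it, either for all $T$ or for almost all $T$. Note that the range shrinks to nothing as $a\to0$.

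We will pass this barrier for almost all $T$. For $0<a<1$ let $H=T^a$. By the case $a=0$ we mean that $H=H(T)$ is any positive measurable function with
$$
H(T)\log T\to\infty,\qquad H(yT)\sim H(T)\quad\text{uniformly for }1\le y\le2 .
$$
Thus the expected number of zeros in the interval may grow as slowly as we please.

\begin{theorem}\label{thm:main}
Let $0\le a<1$, $m\ge2$ and $k=\lfloor m/2\rfloor$. Suppose that $\supp\wh f\subseteq[-\alpha,\alpha]$, where either
$$
\text{\rm(i)}\quad \alpha=\frac{1+a}{2k},\qquad\text{or}\qquad
\text{\rm(ii)}\quad a>\frac12\ \text{ and }\ \alpha=\frac{2+a}{3(k+1)} .
$$
Let $\mathfrak m_j$ be the $j$-th moment of a standard Gaussian. Then for $1\le j\le m$,
$$
\lim_{U\to\infty}\frac1U\int_U^{2U}\left|\ave{\big(N_f-\wh f(0)\big)^j}-\mathfrak m_j\sigma_f^j\right|\dd T=0 .
$$
In particular, as $T\to\infty$ in a set of density one, the first $m$ moments of $N_f$ converge to the Gaussian moments.
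\end{theorem}

Part (i) covers half of the distance from $2a/m$ to the conjectured $2/m$. Part (ii) is stronger once $k>3(1+a)/(1-a)$, and covers two thirds of that distance as $m\to\infty$. (The appearance of $2k$ in place of $m$ is a minor point, implicit in the support condition of \cite{RS}.) The theorem falls short of the conjecture in two ways: it allows an exceptional set of $T$, and for even $m$ it does not reach $2/m$.

Part (i) is a short application of the large sieve, and most of the paper is devoted to part (ii). There we show that if many intervals were exceptional, then short exponential sums over products of primes would concentrate on a sparse set of frequencies. We lift these frequencies to larger and larger scales, until the set is seen to contain much of an orbit $\{(x_0/n,n\xi_0)\}$. Van der Corput's estimates rule this out.

Some of these ideas come from elsewhere. Linearizing $n^{\ii\tau}$ on short blocks goes back at least to Bourgain \cite{Bou}. Comparing the frequencies at $x$ and $x/p$ is the method of Matom\"aki, Radziwi\l\l\ and Tao \cite{MRT} for the Fourier uniformity problem. Lifting them is due to Walsh \cite{Wal}, and is developed further by Pilatte \cite{Pil}. Walsh has boundedly many frequencies in each interval, and uses cycles of length three and four. In an interval of length $L$ we must allow nearly $L^{1/2}$ frequencies, and for this we count long paths, as in the Moore bound for graphs of large girth.

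\section{Proofs}

Throughout, $U$ is large and $\eps>0$ is small and fixed. We write $\|\cdot\|$ for $\ell^2$ and $L^2$ norms and $*$ for Dirichlet convolution. We will often use the mean value theorem \cite{MV}: if the real numbers $\nu_n$ are $\delta$-separated and $I$ is an interval, then
\begin{equation}\label{eq:mv}
\int_I\Big|\sum_n b(n)e^{\ii\nu_nt}\Big|^2\dd t\ll(|I|+\delta^{-1})\|b\|^2 .
\end{equation}

\subsection{The explicit formula}

Set
$$
\lambda_T(n)=\frac{\Lambda(n)}{\sqrt n\,\log T}\wh f\Big(\frac{\log n}{\log T}\Big),\qquad
P_T(\tau)=\sum_n\lambda_T(n)n^{-\ii\tau}.
$$
The explicit formula \cite[\S2.1]{HR} states that $N_f=\overline{N}_f+S_f$, where $S_f=-P_T-\overline{P_T}$ and
\begin{multline*}
\overline{N}_f(\tau)=\frac1{2\pi}\intinf f\Big(\frac{\log T}{2\pi}(t-\tau)\Big)
\Big(\operatorname{Re}\frac{\Gamma'}{\Gamma}\big(\tfrac14+\tfrac{\ii t}2\big)-\log\pi\Big)\dd t\\
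+\sum_\pm f\Big(\frac{\log T}{2\pi}\big(\pm\tfrac{\ii}2-\tau\big)\Big).
\end{multline*}
By Stirling's formula and the rapid decay of $f$, we have $\overline N_f(\tau)=\wh f(0)+O(1/\log T)$ for $|\tau-T|\le T/2$. The other $\tau$ are negligible, because $\overline N_f$ and $S_f$ are $O(T\log(2+|\tau|))$, $w$ decays rapidly and $a<1$. Hence for $j\le m\le 2k+1$,
\begin{equation}\label{eq:NtoS}
\ave{\big(N_f-\wh f(0)\big)^j}=\ave{S_f^j}+O\Big(\frac{1+\ave{S_f^{2k}}}{\log T}\Big).
\end{equation}

\subsection{The centered moments}

Let $V=U/\log U$, and let $\E$ denote the mean over $T\in[U,U+V]$. By \eqref{eq:NtoS} it is enough to show that
\begin{equation}\label{eq:goal}
\E\,\Big|\big\langle S_f^j\big\rangle_{T,H(T)}-\mathfrak m_j\sigma_f^j\Big|\to0\qquad(1\le j\le m).
\end{equation}
From now on $H$ means $H(U)$. For finitely supported sequences $b,b'$ define the off-diagonal sum
$$
R(T;b,b')=\sum_{n\ne n'}b(n)\overline{b'(n')}\,\wh w\Big(\frac H{2\pi}\log\frac n{n'}\Big)\Big(\frac n{n'}\Big)^{-\ii T}.
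$$
Only terms with $\log(n/n')\ll1/H$ occur in it. Let $\lambda$ be the restriction of $\lambda_U$ to the primes in $(U^\eps,U^{\alpha-\eps}]$.

\begin{lemma}\label{lem:reduce}
Let $0\le r\le s$ and $r+s\le m$. Then, with a constant independent of $\eps$,
$$
\limsup_{U\to\infty}\E\,\Big|\big\langle P_T^r\overline{P_T}^{\,s}\big\rangle_{T,H(T)}
-\sum_n\lambda^{*r}(n)\lambda^{*s}(n)-R(T;\lambda^{*r},\lambda^{*s})\Big|\ll\eps^{1/2}.
$$
\end{lemma}

\begin{proof}
We have $r\le k$, $k\alpha<1$ and $1/H=o(\log U)$. Since $\wh w$ has compact support, nothing changes if every convolution is cut off at $U^{k\alpha+\eps}\le V$. By \eqref{eq:mv}, a Dirichlet polynomial $B$ of that length with coefficients $b$ satisfies
\begin{equation}\label{eq:norm}
\Big(\E\intinf|B(T+yH)|^2\frac{\dd y}{1+y^2}\Big)^{1/2}\ll\|b\| .
\end{equation}

The norm of a convolution of at most $m$ sequences supported on primes and their squares is at most a constant times the product of their norms, since an integer has $O(1)$ such factorizations. Convolving with any further sequence multiplies the norm by at most the $\ell^1$ norm of that sequence. Now $\lambda_U-\lambda$ is the sum of a sequence of norm $O(\eps^{1/2})$ on primes and squares, and a sequence of $\ell^1$ norm $O(1/\log U)$ on higher powers. Also $Y\log Y\,\partial_Y\lambda_Y$ has the same shape as $\lambda_Y$, with $-(u\wh f(u))'$ in place of $\wh f(u)$. So for $l\le m$ and $U\le Y\le 2U$,
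$$
\|\lambda^{*l}\|\ll1,\qquad\|\lambda_U^{*l}-\lambda^{*l}\|\ll\eps^{1/2},\qquad
\|\partial_Y\lambda_Y^{*l}\|\ll\frac1{U\log U}.
$$
Let $B_Y$ be the truncation of $P_Y^l$. As $|B_T-B_U|\le\int_U^{2U}|\partial_YB_Y|\dd Y$, it follows that in the norm on the left of \eqref{eq:norm}, $B_T$ is within $O(\eps^{1/2})$ of the truncated polynomial with coefficients $\lambda^{*l}$. Finally, replacing $H(T)$ by $H$ changes the weight at $\tau=T+yH$ by $o(H^{-1}(1+y^2)^{-1})$. The lemma now follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsubsection{Diagonal terms}

By unique factorization, $\sum_n\lambda^{*r}(n)\lambda^{*s}(n)$ vanishes unless $r=s$. In that case it equals $r!\|\lambda\|^{2r}+O(U^{-\eps})$, the error coming from repeated primes. By the Prime Number Theorem,
$$
\|\lambda\|^2\to\int_\eps^{\alpha-\eps}u\wh f(u)^2\dd u=\tfrac12\sigma_f^2+O(\eps).
$$
Since $\binom{2r}{r}r!\,2^{-r}=\mathfrak m_{2r}$, the diagonal terms contribute $\mathfrak m_j\sigma_f^j+O(\eps)+o(1)$ to the $j$-th moment of $S_f$.

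\subsubsection{Bounding the off-diagonal terms}

We begin with the large sieve estimate. Let $\psi$ be completely multiplicative, with $\psi(p)=\log p/(\sqrt p\log U)$ for $p\le U$ and $\psi(p)=0$ for $p>U$.

\begin{lemma}\label{lem:sieve}
Let $b,b'\ll\psi$ be supported on integers $n\le X\le U$ with at most $m$ prime factors, counted with multiplicity. Then
$$
\E\,|R(T;b,b')|^2\ll\Big(1+\frac{X^2}V\Big)\min\Big(\frac{\log U}H,\ \frac{1+1/H}{\log U}\Big).
$$
\end{lemma}

\begin{proof}
All integers in this proof have at most $m$ prime factors, and over such integers $\sum\psi(d)^2\ll1$. Collect the terms in which $n/n'$ equals a given reduced fraction $u/v\ne1$. Their total coefficient is $\ll\sum_d\psi(du)\psi(dv)\ll\psi(u)\psi(v)$. The numbers $\log(u/v)$ are $X^{-2}$-separated, so \eqref{eq:mv} gives
$$
\E\,|R|^2\ll\Big(1+\frac{X^2}V\Big)\sum_{\substack{u,v\le X\\0<|\log(u/v)|\ll1/H}}\psi(u)^2\psi(v)^2 .
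$$
The first bound follows from $\psi(n)^2\le1/n$. For the second, fix all but one of the prime factors of $uv$. The logarithm of the last one lies in an interval of length $O(1/H)$, and we apply Mertens' estimate for $\sum(\log p)/p$.
\end{proof}

To go further we use the structure of the coefficients. Given $M_0\ge U^\eps$, we call $b=\beta_1*\dots*\beta_r$ a \emph{prime product of size} $X=M_1\cdots M_r$ if $|\beta_i|\le1$, $\beta_i$ is supported on the primes in $(M_i,2M_i]$, and $U^\eps\le M_i\le M_0$. Such a sequence is bounded by $r!$. Implied constants may from now on depend on $\eps$ and $r$.

\begin{proposition}\label{prop:main}
Let $H=U^a$ with $1/2<a<1$. Let $b$ be a prime product of size $X\ge H$, where
\begin{equation}\label{eq:range}
XM_0\le U^{(2+a)/3-\eps},
\end{equation}
and let $|b'|\le1$. Then for some $c=c(a,\eps,r)>0$,
$$
\frac1U\int_U^{2U}|R(T;b,b')|\dd T\ll XU^{-c}.
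$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\eps$ is arbitrary, \eqref{eq:goal} follows from Lemma~\ref{lem:reduce} and the evaluation of the diagonal, once we know that $\E|R(T;\lambda^{*r},\lambda^{*s})|\to0$ for $r\le k$ and $s\le m$.

In case (i) only $n,n'\le X$ occur, with $X^2=U^{1+a-\eps}$. We use the first bound of Lemma~\ref{lem:sieve} if $a>0$, and the second if $a=0$.

In case (ii), split each factor of $\lambda^{*r}$ into dyadic ranges. This gives $O(\log^rU)$ pieces, each of which is $O(X^{-1/2})$ times a prime product of some size $X$, with $M_0=U^{\alpha-\eps}$. Only $n'\asymp X$ occur, and there $\lambda^{*s}(n')\ll X^{-1/2}$. If $X<H$, Lemma~\ref{lem:sieve} saves a power of $U$. If $X\ge H$, so does Proposition~\ref{prop:main}, since $XM_0\le U^{(k+1)(\alpha-\eps)}$. These savings absorb the number of pieces and the factor $U/V$.
\end{proof}

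It remains to prove Proposition~\ref{prop:main}.

\subsection{Passing to additive characters}

We keep the hypotheses of Proposition~\ref{prop:main}, and may suppose that $b'$ is supported on $n'\asymp X$. Put
$$
L=X/H\ge1,\qquad J=U/X\ge U^\eps,\qquad D=U/H=LJ .
$$
Condition \eqref{eq:range} says that
\begin{equation}\label{eq:LJ}
LM_0^3\le J^2U^{-3\eps},\qquad\text{and so}\qquad L\le J^{2-3\eps},\quad D\le J^{3-3\eps}.
\end{equation}
Let $\eta=\min(\eps^2/20,(2a-1)/3)$ and $\Delta=U^\eta/H$.

The integral to be bounded is $I=\int\phi(t)R(Ut;b,b')\dd t$ for some $\phi$ supported on $[1,2]$ with $|\phi|\le1$. When $n\ne n'$ we have $\frac U{2\pi}|\log(n/n')|\ge c_1J$ for a constant $c_1>0$. Take $\chi_0\in C_c^\infty(-c_1,c_1)$ equal to $1$ near $0$, and define $g$ by
$$
\wh g(u)=\wh\phi(u)\,\wh w(u/D)\,\big(1-\chi_0(u/J)\big).
$$
Then $\wh g$ is bounded and supported in $J\ll|u|\ll D$. For every $A$,
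\begin{equation}\label{eq:g}
|g(t)|+D^{-1}|g'(t)|\ll_A\big(1+J\operatorname{dist}(t,[1,2])\big)^{-A},
\end{equation}
and
$$
I=I(b,b'):=\sum_{n,n'}b(n)\overline{b'(n')}\,\wh g\Big(\frac U{2\pi}\log\frac n{n'}\Big).
$$

Let $b_x$ be the restriction of $b$ to $(x,xe^\Delta]$. On the space $\Omega=(0,\infty)\times\R/\Z$, with the measure $\mathrm d\mu=x^{-1}\mathrm dx\dd\xi$, define
$$
F_b(x,\xi)=\sum_nb_x(n)e(-n\xi),\qquad\text{so that}\quad\|F_b\|^2=\Delta\|b\|^2 .
$$
We write $z=U/(2\pi x)$. Thus $z\asymp J$ on the support of $F_b$. Define $\Phi$ by either side of the Poisson formula
$$
\Phi(z,\xi)=\sum_{h\in\Z}\wh g(hz)e(h\xi)=\frac1z\sum_{j\in\Z}g\Big(\frac{j+\xi}z\Big).
$$
In any fixed range $z\asymp J$ this is a trigonometric polynomial in $\xi$ of degree $O(L)$, and
\begin{equation}\label{eq:Phi}
\Phi\ll1,\qquad \partial_z\Phi,\ \partial_\xi\Phi\ll L,\qquad\int_{z\asymp J}\int_0^1|\Phi|^2\dd\xi\dd z\ll1 .
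\end{equation}
The pointwise bounds come from \eqref{eq:g}. The integral is at most $\int|\wh g(u)|^2\sum_{|h|\asymp|u|/J}|h|^{-1}\dd u\ll\|g\|^2$.

\begin{lemma}\label{lem:linear}
We have $\displaystyle I=\frac1\Delta\int_\Omega\Phi\,F_b\overline{F_{b'}}\dd\mu+O(XU^{-\eta})$.
\end{lemma}

\begin{proof}
The integral $\Delta^{-1}\int I(b_x,b'_x)\dd x/x$ is the sum $I(b,b')$ with the extra weight $1-|\log(n/n')|/\Delta$. The inverse Fourier transform of $|u|\wh w(u)$ is $O((1+t^2)^{-1})$, and hence so is that of $|u|\wh g(u)/D$. By \eqref{eq:mv}, the extra weight therefore changes the sum by $O(\|b\|\|b'\|/(H\Delta))=O(XU^{-\eta})$.

On the block $(x,xe^\Delta]$ write $\log(n/x)=(n-x)/x+\rho(n)$, where $\rho(n)\ll\Delta^2$. For $0\le s\le1$ let
$$
B_s(t)=\sum_nb_x(n)\exp\Big(-\ii Ut\Big(\frac{n-x}x+s\rho(n)\Big)\Big),
$$
and define $B_s'$ from $b'$ in the same way. Then $\int gB_s\overline{B_s'}\dd t$ equals $I(b_x,b_x')$ at $s=1$, and $\int_0^1\Phi F_b\overline{F_{b'}}\dd\xi$ at $s=0$. The frequencies are $\gg J$ apart, so by \eqref{eq:mv} and \eqref{eq:g} the derivative in $s$ is $O(U\Delta^2\cdot X\Delta)$. The total error is $O(XU\Delta^2)$, and $U\Delta^2\le U^{-\eta}$.
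\end{proof}

By \eqref{eq:Phi}, $\Phi$ is small on average. We need it to be small on average along every line.

\begin{lemma}\label{lem:line}
Uniformly in real $\kappa$ and $\theta$,
$$
\int_{z\asymp J}|\Phi(z,\kappa z+\theta)|^2\dd z\ll J^{1-\eps/6}.
$$
\end{lemma}

\begin{proof}
Suppose first that $|\kappa|\ge J^{1-\eps}$. Shifting the first argument of $\Phi$ by at most $s_0=J^{-\eps}/L$ changes it by $O(J^{-\eps})$. By \eqref{eq:Phi} and \eqref{eq:LJ} the integral is then
$$
\ll J^{1-2\eps}+\frac1{s_0}\int_0^{s_0}\!\int_{z\asymp J}|\Phi(z,\kappa(z-s)+\theta)|^2\dd z\dd s
\ll J^{1-2\eps}+\frac1{|\kappa|s_0}\ll J^{1-\eps}.
$$

Now let $|\kappa|<J^{1-\eps}$. We have $\Phi(z,\kappa z+\theta)=z^{-1}\sum_jg(\kappa+(j+\theta)/z)$. Put $\nu=J^{-\eps/12}$. The part of $g$ within $2\nu$ of $\kappa$, or outside $[1/2,5/2]$, contributes $O(\nu)$. A smooth partition of unity splits the rest into $O(1/\nu)$ pieces $g\chi$. Here $\chi^{(l)}\ll_l\nu^{-l}$, and $\chi$ is supported on an interval of length $\nu$ at distance $Y$ from $\kappa$, with $\nu\le Y\ll J^{1-\eps}$.

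Fix a piece, and write it as $G(y)=(g\chi)(\kappa\pm y)$, supported on $y\asymp Y$. Cover the range of $z$ by $O(1+Y)$ intervals of length $O(J/(1+Y))$. On each of them, the $j$ that contribute lie in an interval $\cJ$ of length $O(J)$ on which $\pm(j+\theta)\asymp JY$. With $\widetilde G(v)=\int_0^\infty G(y)y^{\ii v-1}\dd y$, Plancherel's theorem gives
\begin{equation}\label{eq:mellin}
\int_0^\infty\Big|\sum_{j\in\cJ}G\Big(\frac{|j+\theta|}z\Big)\Big|^2\frac{\dd z}z
=\frac1{2\pi}\intinf|\widetilde G(v)|^2\Big|\sum_{j\in\cJ}|j+\theta|^{-\ii v}\Big|^2\dd v ,
\end{equation}
and also $\int|\widetilde G|^2\ll\nu/Y\ll1/(1+Y)$. Write $g$ as a Fourier integral and integrate by parts in $y$. Outside a range $J\ll|v|/Y\ll D$ the phase has derivative $\gg J+|v|/Y$ in absolute value, so that $\widetilde G(v)\ll_A(J+|v|/Y)^{-A}$. Such $v$ are negligible.

For the remaining $v$, the second and third derivatives of $v\log|j+\theta|$ have sizes $\lambda_2=|v|/(JY)^2$ and $\lambda_3=\lambda_2/(JY)$. Van der Corput's estimates \cite[Theorems 5.9 and 5.11]{Tit} state that
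$$
\sum_{j\in\cJ}|j+\theta|^{-\ii v}\ll\min\big(J\lambda_2^{1/2}+\lambda_2^{-1/2},\ J\lambda_3^{1/6}+J^{1/2}\lambda_3^{-1/6}\big).
$$
We have $\lambda_2\gg1/(JY)\gg J^{\eps-2}$, so the first bound is $O(J^{1-\eps/2})$ if $\lambda_2\le J^{-\eps}$. Otherwise $J^{-2}\ll\lambda_3\ll D/(J^3\nu^2)\le J^{-\eps}$, and the second is $O(J^{1-\eps/6})$.

Summing \eqref{eq:mellin} over the intervals of $z$, we see that each piece contributes $O(J^{-\eps/6})$ to the norm of $\Phi(z,\kappa z+\theta)$ in $L^2(\mathrm dz/z)$. That norm is therefore $\ll\nu+\nu^{-1}J^{-\eps/6}\ll J^{-\eps/12}$.
\end{proof}

We now isolate the two properties of the set where $\Phi$ is large that will be used. All subsets of $\Omega$ below are Borel sets. An \emph{$L$-cluster} is a set of points of $\Omega$ with the same first coordinate, whose second coordinates differ pairwise by rationals of denominator at most $L$. We call $E\subseteq\Omega$ \emph{$(K,L)$-sparse} if every $L$-cluster in $E$ has at most $K$ points. For $K<1$ this means that $E$ is empty. We call $E$ \emph{$\varrho$-thin} if
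$$
\#\{N<n\le2N:\ (x_0/n,\ n\xi_0+\theta)\in E\}\le\varrho N
$$
for all $N\ge U^2$, $x_0>0$ and $\xi_0,\theta\in\R$.

\begin{proposition}\label{prop:sparse}
Given $\eps$ and $r\ge0$, there is a $C$ for which the following holds when $U$ is large. Let $b$ be a prime product of size $X\le U$ with $r$ factors. Let $U^{-1}\le\Delta\le1$ and $U^{-1/C}\le\delta\le1/\log U$, and let $K,L>0$ satisfy
\begin{equation}\label{eq:KL}
K^2M_0^3U^\eps\le L\le X .
\end{equation}
If $E$ is $(K,L)$-sparse and $\delta^C$-thin, then $\int_E|F_b|^2\dd\mu\le\delta\Delta X$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $E$ be the set of $(x,\xi)$ with $x\asymp X$ such that
$$
|\Phi(z,\xi)|\ge U^{-\eta}\qquad\text{and}\qquad\int_0^1|\Phi(z,\xi')|^2\dd\xi'\le U^\eta/J .
$$
By \eqref{eq:Phi}, the second condition fails on a set of $x$ of logarithmic measure $O(U^{-\eta})$. Also $\int_0^1|F_bF_{b'}|\dd\xi\ll X\Delta$ for every $x$. Lemma~\ref{lem:linear} thus gives
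\begin{equation}\label{eq:IE}
I\ll XU^{-\eta}+\Big(\frac X\Delta\int_E|F_b|^2\dd\mu\Big)^{1/2}.
\end{equation}

The points of an $L$-cluster are $1/L$-separated. By the large sieve, the sum of $|\Phi|^2$ over them is $O(L\int_0^1|\Phi|^2\dd\xi)$. So $E$ is $(K,L)$-sparse with $K=U^{4\eta}L/J$, and \eqref{eq:KL} follows from \eqref{eq:LJ}.

Next take $N,x_0,\xi_0,\theta$ as in the definition of thinness. The point $x_0/n$ corresponds to $z=nz_0$, where $z_0=U/(2\pi x_0)$, and we may assume $z_0\asymp J/N$. By Dirichlet's theorem there are $q\le U$ and $h$ with $|\xi_0-h/q|\le1/(qU)$. Put $\kappa=(\xi_0-h/q)/z_0$. For $n$ in a fixed class modulo $q$, the points $(nz_0,n\xi_0+\theta)$ lie on a line $\xi=\kappa z+\theta'$. Between consecutive points $z$ moves by $qz_0\ll J/U$ and $\xi$ by at most $1/U$, so $\Phi$ varies by $O(1/H)$. Comparing each of the $q$ sums with an integral, and using Lemma~\ref{lem:line}, we get
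$$
\sum_{N<n\le2N}|\Phi(nz_0,n\xi_0+\theta)|^2\ll NJ^{-\eps/6}+NH^{-2}\ll NU^{-\eps^2/6}.
$$
Hence $E$ is $U^{-\eta}$-thin. We apply Proposition~\ref{prop:sparse} with $\delta=U^{-\eta/C}$ and insert the result in \eqref{eq:IE}.
\end{proof}

\subsection{Sparse sets of frequencies}

We turn to Proposition~\ref{prop:sparse}. We may assume $K\ge1$, and then $r\ge1$ by \eqref{eq:KL}. Let $M=M_1$ and let $\cP$ be the set of primes in $(M,2M]$, so that $\#\cP\le M$. The letters $p,q$ denote elements of $\cP$.

The maps $\pi_n(x,\xi)=(x/n,n\xi)$ preserve $\mu$, satisfy $\pi_n\pi_{n'}=\pi_{nn'}$, and take $L$-clusters to $L$-clusters. A fibre of $\pi_p$ has $p$ points, and we call it a \emph{$p$-line}. For $A\subseteq\Omega$ let $n_p(A;\omega)=\#(A\cap\pi_p^{-1}\omega)$. Then
\begin{equation}\label{eq:push}
\int_AF\circ\pi_p\dd\mu=\frac1p\int_\Omega F(\omega)\,n_p(A;\omega)\dd\mu(\omega).
\end{equation}

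Let $Q=\prod_{p\in\cP}p$. The orbits of $Q^{-1}\Z/\Z$, acting on the second coordinate, are finite sets which we call \emph{cells}. Every line lies in a cell. Our combinatorial constructions take place in each cell separately. Only finitely many configurations can arise, so the constructions can be made measurably. To \emph{integrate over cells} is to integrate over $(0,\infty)\times[0,1/Q)$. The number of points of $A$ in a cell integrates to $\mu(A)$, and the number of $p$-lines mapped into $A$ by $\pi_p$ integrates to $\mu(A)/p$.

Let $\ell$ be the least integer with $M^{\ell-1}\ge KU^{\eps/4}$. Then $M^{2\ell-1}\le K^2M^3U^{\eps/2}$, and \eqref{eq:KL} gives
\begin{equation}\label{eq:ell}
\ell\le1/\eps,\qquad(2M)^{2\ell-1}\le L .
\end{equation}
Put $c_0=\eps^2/16$.

\subsubsection{Counting paths}

\begin{lemma}\label{lem:paths}
Let $Z$ be $(KU^{\eps/8},L)$-sparse. Then no nonempty set $\cI\subseteq\Omega\times\cP$ has both of the following properties.
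\begin{enumerate}
\item[(a)] Either $\omega\in Z$ for all $(\omega,p)\in\cI$, or $\pi_p\omega\in Z$ for all $(\omega,p)\in\cI$.
\item[(b)] Given $(\omega,p)\in\cI$ and any set of at most $\ell$ primes, there are at least $MU^{-c_0}$ pairs $(\omega',q)\in\cI$ with $q$ outside that set, $\omega'\ne\omega$ and $\pi_p\omega'=\pi_p\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start at some $(\omega_0,p_0)\in\cI$ and apply (b) $\ell$ times. We obtain at least $M^\ell U^{-\eps/16}$ paths $(\omega_0,p_0),\dots,(\omega_\ell,p_\ell)$ in which the $p_i$ are distinct. In the second coordinate,
$$
\omega_\ell=\omega_0+\frac{h_0}{p_0}+\dots+\frac{h_{\ell-1}}{p_{\ell-1}},\qquad0<h_i<p_i .
$$
All the paths share $p_0$, so by \eqref{eq:ell} their end points form an $L$-cluster. By (a), the pair $(p_\ell,\pi_{p_\ell}\omega_\ell)$ therefore takes at most $MKU^{\eps/8}$ values. This pair determines $p_\ell\sum_{i<\ell}h_i/p_i$ modulo $1$, hence the set of fractions $h_i/p_i$, and hence the path up to $\ell!$ choices. So $M^\ell U^{-\eps/16}\le\ell!\,MKU^{\eps/8}$, contrary to the choice of $\ell$.
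\end{proof}

\subsubsection{Lifting}

We call $Z\subseteq\Omega$ \emph{$\delta$-linked} if $0<\mu(Z)<\infty$ and there are subsets $Z_p\subseteq Z$ for which the functions $n_p=n_p(Z_p;\cdot)$ satisfy
$$
n_p\le\delta^2M,\qquad\sum_{p\ne q}\int n_pn_q\dd\mu\ge\delta M^3\mu(Z).
$$

\begin{lemma}\label{lem:lift}
Let $U^{-c_0/8}\le\delta\le1/\log U$ and $K_1\le KU^{\eps/8}$. If $Z$ is $\delta$-linked and $(K_1,L)$-sparse, then
$$
Z^+=\{\omega:\ \pi_p\omega\in Z\text{ for at least }\delta M/32\text{ primes }p\in\cP\}
$$
is $\delta^4$-linked and $(64K_1/\delta,L)$-sparse.
\end{lemma}

\begin{proof}
Put $d=\delta M/32$. Call a $p$-line \emph{marked} if $\pi_p$ maps it into $Z$.

We first show that $Z^+$ is small. Every finite nonempty $\cC\subseteq Z^+$ has a point lying on at least $d/2$ marked lines that contain no other point of $\cC$. For otherwise, let $\cI$ consist of the pairs $(\omega,p)$ with $\omega\in\cC$ whose $p$-line is marked and contains a second point of $\cC$. Each point of $\cC$ occurs in more than $d/2$ such pairs. Then (b) holds with $d/2-\ell\ge MU^{-c_0}$ pairs, contradicting Lemma~\ref{lem:paths}.

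Removing such points one at a time, we see that $\cC$ meets at least $d\,\#\cC/2$ marked lines. An $L$-cluster meets at most $MK_1$ marked lines, so $Z^+$ is sparse as claimed. Taking for $\cC$ the part of $Z^+$ in a cell and integrating over cells, we also get
\begin{equation}\label{eq:small}
\mu(Z^+)\le\frac{64}{\delta M}\,\mu(Z).
\end{equation}

Next we show that $Z^+$ meets many marked lines. In each cell form a graph whose vertices are the marked lines. Whenever $p\ne q$, $\pi_p\omega\in Z_q$ and $\pi_q\omega\in Z_p$, join the $p$-line and the $q$-line through $\omega$ by an edge, said to be \emph{located at} $\omega$. By the Chinese Remainder Theorem, $(\pi_p,\pi_q)$ maps $\pi_{pq}^{-1}\omega'$ bijectively onto $\pi_q^{-1}\omega'\times\pi_p^{-1}\omega'$. So the number of edges integrates to
$$
\frac12\sum_{p\ne q}\frac1{pq}\int n_pn_q\dd\mu\ge\frac{\delta M}8\mu(Z).
$$
Moreover $\pi_q$ maps a $p$-line bijectively onto a $p$-line. Hence for each $q$, a given vertex is joined to at most $\delta^2M$ of the $q$-lines.

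Every nonempty subgraph has a vertex all but at most $d$ of whose edges are located at a single point. For otherwise, let $\cI$ consist of all $(\omega,p)$ whose $p$-line is a vertex of the subgraph. That vertex has more than $d$ edges located away from $\omega$. So (b) holds with $d-\ell\delta^2M\ge MU^{-c_0}$ pairs, again contradicting Lemma~\ref{lem:paths}.

A vertex has at most $M$ edges located at a point $\omega$, and fewer than $d$ unless $\omega\in Z^+$. Thus we can delete the vertices one at a time in such a way that each takes with it at most $2d$ edges, or at most $d+M$ if it meets $Z^+$. With $Y_p=Z\cap\pi_p(Z^+)$, integration over cells gives
$$
\frac{\delta M}8\mu(Z)\le2d\,\mu(Z)+\sum_p\mu(Y_p),\qquad\text{that is,}\qquad\sum_p\mu(Y_p)\ge\frac{\delta M}{16}\mu(Z).
$$
In particular $\mu(Z^+)>0$.

Form $Z_p^+$ by choosing, for each point of $Y_p$, its preimage in $Z^+$ with the least second coordinate in $[0,1)$. Then $n_p(Z_p^+;\cdot)=1_{Y_p}\le\delta^8M$. By Cauchy--Schwarz and \eqref{eq:small},
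$$
\sum_{p\ne q}\mu(Y_p\cap Y_q)\ge\Big(\frac{\delta^2M^2}{256}-M\Big)\mu(Z)\ge\delta^4M^3\mu(Z^+).
$$
So $Z^+$ is $\delta^4$-linked.
\end{proof}

\begin{lemma}\label{lem:nolink}
If $C$ is large in terms of $\eps$, the set $E$ of Proposition~\ref{prop:sparse} has no $\delta^4$-linked subset.
\end{lemma}

\begin{proof}
Suppose $Z^{(0)}\subseteq E$ is $\delta^4$-linked. Let $s=\lceil2/\eps\rceil$ and $\delta_i=\delta^{4^{i+1}}$. As $\delta\ge U^{-1/C}$, Lemma~\ref{lem:lift} can be applied $s$ times, giving $\delta_i$-linked sets $Z^{(i)}$ for $i\le s$. Pick $(x_0,\xi_0)\in Z^{(s)}$. There are at least $\prod_{i<s}(\delta_iM/32)$ tuples in $\cP^s$ whose product $n$ satisfies $(x_0/n,n\xi_0)\in Z^{(0)}$. Each $n$ arises at most $s!$ times, and $U^2\le M^s<n\le2^sM^s$. But thinness allows at most $2^s\delta^CM^s$ such $n$. This is a contradiction once $C\ge4^{s+1}$.
\end{proof}

\subsubsection{Removing one prime factor}

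\begin{proof}[Proof of Proposition \ref{prop:sparse}]
We use induction on $r$. If $r=0$, then $K<1$ and $E$ is empty. Otherwise let $b^\flat=\beta_2*\dots*\beta_r$ and $F=|F_{b^\flat}|$. Then
$$
|F_b|=\Big|\sum_p\beta_1(p)\,F_{b^\flat}\circ\pi_p\Big|\le\sum_pF\circ\pi_p,\qquad\|F\|^2\ll\Delta X/M .
$$

We claim that there are partitions $E=E_p\sqcup E_p^*$ such that $n_p(E_p;\cdot)\le\delta^8M$, and no point lies in more than $\ell$ of the sets $E_p^*$. In each cell start with all pairs $(\omega,p)$, $\omega\in E$, and repeat the following moves for as long as they remove something.
\begin{itemize}
\item If a point $\omega$ occurs in at most $\ell$ remaining pairs, remove them and put $\omega$ in the corresponding sets $E_p^*$.
\item If a $p$-line has at most $\delta^8M$ points $\omega$ for which $(\omega,p)$ remains, remove these pairs and put the points in $E_p$.
\end{itemize}
Each point and each line is used at most once. Any pairs left at the end would satisfy (a), and (b) with $\delta^8M-1\ge MU^{-c_0}$ pairs. By Lemma~\ref{lem:paths} none are left, which proves the claim. We now have $1_E|F_b|\le G+G^*$, where
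$$
G=\cL F:=\sum_p1_{E_p}\,F\circ\pi_p,\qquad G^*=\sum_p1_{E_p^*}\,F\circ\pi_p .
$$

To bound $G^*$, let $E'=\{\omega:\sum_pn_p(E;\omega)\ge\delta^2M^2\}$. By Cauchy--Schwarz and \eqref{eq:push},
$$
\|G^*\|^2\le\ell\sum_p\int_E(F\circ\pi_p)^2\dd\mu\le\ell\delta^2M\|F\|^2+\ell M\int_{E'}F^2\dd\mu .
$$
Put $L'=L/(2M)$ and $K'=K/(\delta^2M)$. The preimage under $\pi_p$ of an $L'$-cluster is an $L$-cluster, and so contains at most $K$ points of $E$. Summing over $p$ shows that $E'$ is $(K',L')$-sparse. Since $\delta^4M\ge2$, condition \eqref{eq:KL} holds for $K'$, $L'$ and $X/M$. Next, if $(x_0/n,n\xi_0+\theta)\in E'$, then
$$
\Big(\frac{px_0}n,\ n\frac{\xi_0}p+\frac{\theta+h}p\Big)\in E
$$
for at least $\delta^2M^2$ of the at most $2M^2$ pairs $(p,h)$ with $0\le h<p$. So $E'$ is $2\delta^{C-2}$-thin. For large $C$ the induction hypothesis therefore applies to $b^\flat$ and $E'$, with $\delta^2$ in place of $\delta$. It gives $\|G^*\|^2\ll\delta^2\Delta X$.

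Suppose that the proposition fails. Then $\|G\|^2\ge\delta\Delta X/4\gg\delta M\|F\|^2$. Since $\|G\|^2\le\|F\|\,\|\cL^*G\|$, where $\cL^*$ is the adjoint, we find
$$
\|\cL^*G\|^2\gg\delta M\|G\|^2 .
$$
The operator $\cL^*$ preserves positivity and has norm at most $M$. The function $G$ is $O(U)$, is supported on a set of measure $O(1)$, and has $\|G\|^2\ge1/U$. So the points where $G\le U^{-3}$ may be discarded, and the rest fall into $O(\log U)$ dyadic level sets of $G$. By the triangle inequality one of these, say $Z\subseteq E$, has positive measure and satisfies
$$
\|\cL^*1_Z\|^2\gg\frac{\delta M}{\log^2U}\,\mu(Z)\ge\delta^3M\mu(Z).
$$
Let $Z_p=Z\cap E_p$ and $n_p=n_p(Z_p;\cdot)\le\delta^8M$. By \eqref{eq:push} we have $\cL^*1_Z=\sum_pn_p/p$ and $\int n_p\dd\mu\le p\mu(Z)$. Hence
$$
\int\Big(\sum_pn_p\Big)^2\dd\mu\gg\delta^3M^3\mu(Z),\qquad\sum_p\int n_p^2\dd\mu\le2\delta^8M^3\mu(Z).
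$$
Thus $Z$ is $\delta^4$-linked, contradicting Lemma~\ref{lem:nolink}.
\end{proof}

\end{document}
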